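\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\maj}{maj}
\newcommand{\Edge}{\textsc{Edge}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Lin}{\mathcal{L}}

\begin{document}

\title{Optimal General Matchings with Asymmetric Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the edges of a graph have weights and that every vertex pays a cost, possibly infinite, which depends on \emph{which} of its edges are selected. Finding a cheapest edge set is the valued Boolean edge CSP. It contains the weighted general factor problem, where only the \emph{number} of selected edges matters. Shao and \v{Z}ivn\'y classified the latter problem on subcubic graphs and named the classification of weighted edge CSPs as a further goal.

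We give the complete classification for arbitrary cost functions of arity at most three. A finite set of such functions is tractable if all of them are submodular, or all are linear on a domain defined by equalities, disequalities and constants, or all are valuated $\Delta$-matroids. In every other case the problem is NP-hard. The hardness part holds for all arities. The algorithm rests on an extension of the local optimality theorem of Dudycz and Paluch from degree constraints to arbitrary valuated $\Delta$-matroids. For arity four and above, the algorithm covers several large families of valuated $\Delta$-matroids, but not all of them.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges, where loops and parallel edges are allowed. Every edge consists of two \emph{half-edges}, and $\delta(v)$ is the set of half-edges at $v$. We are given weights $w:E\to\mathbb Q$ and, for each vertex $v$, a \emph{cost function} $f_v:\{0,1\}^{\delta(v)}\to\mathbb Q\cup\{\infty\}$. An edge set $M$ induces a vector $M_v\in\{0,1\}^{\delta(v)}$ at each vertex. The task is to minimize
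\[
w(M)+\sum_{v\in V}f_v(M_v).
\]
For a finite set $\Gamma$ of cost functions, $\Edge(\Gamma)$ is the problem in which every $f_v$ is either a member of $\Gamma$, applied to some ordering of $\delta(v)$, or the zero function of arity one. In other words, it is the Boolean valued CSP over $\Gamma$ with a linear objective, in which each variable occurs at most twice.

The \emph{domain} $\dom f$ is the set of points where $f$ is finite, and we assume that it is nonempty. A relation is identified with the function that is $0$ on it and $\infty$ elsewhere. For a vector $p$ we write $f+p$ for the function $x\mapsto f(x)+p^\top x$. A \emph{cell} of $f$ is the set of minimizers of some $f+p$. Two distinct points are \emph{adjacent} for $f$ if together they form a cell. Three classes of functions will appear.
\begin{itemize}
\item $\D$ is the class of \emph{valuated $\Delta$-matroids} in the sense of Cheung, Chin, Liu and Vinzant \cite{CCLV}. These are the functions for which adjacent points differ in at most two coordinates. A relation is in $\D$ exactly when it is a $\Delta$-matroid. The domain may contain points of both parities.
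\item $\Sub$ is the class of submodular functions: $f(x\wedge y)+f(x\vee y)\le f(x)+f(y)$.
\item $\Lin$ is the class of functions with $2f(\maj(x,y,z))+f(x\oplus y\oplus z)\le f(x)+f(y)+f(z)$, where $\maj$ is the coordinatewise majority. These are the functions that are linear, up to an additive constant, on a domain defined by equalities, disequalities and constants \cite{CCJK}.
\end{itemize}

{\bf Previous work} If each $f_v$ only requires the degree of $v$ to lie in a set $B(v)$, we obtain the general factor problem, also called general matching. Cornu\'ejols \cite{Cor} solved its decision version when no $B(v)$ has a gap longer than one. Dudycz and Paluch \cite{DP} solved the weighted version. Their key idea is to cut each $B(v)$ into parity intervals and to prove that a solution which is not optimal can be improved while at most two vertices leave their intervals. Kobayashi \cite{Kob} simplified the proof and extended it to a class of jump systems. Seb\H{o} \cite{Sebo} finds a factor of minimum deficiency with $O(n^2)$ parity factor computations, and extends this to jump systems. In all these results the constraint at a vertex is a set of degrees.

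The study of asymmetric constraints goes back to Feder \cite{Feder}. He showed that, in the presence of constants, a relation that is not a $\Delta$-matroid makes the edge CSP as hard as the unrestricted CSP. Kazda, Kolmogorov and Rol\'inek \cite{KKR} solved the decision problem for even $\Delta$-matroids and for a wider class that they call efficiently coverable. Less is known with weights. Kuivinen \cite{Kui} proved hardness results for relations that are not $\Delta$-matroids and classified two special families. Anshelevich and Karagiozova \cite{AK} solved simplex matching, which corresponds to one family of asymmetric ternary costs. The closest result to ours is due to Shao and \v{Z}ivn\'y \cite{SZ}. They proved a dichotomy for weighted edge CSPs whose constraints are \emph{symmetric relations} of arity at most three, and they pointed to the classification of weighted Boolean edge CSPs as a harder goal.

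{\bf Our results} We settle the classification for all cost functions of arity at most three. They need not be symmetric and they may take any rational values. For such $\Gamma$, the problem $\Edge(\Gamma)$ is solvable in polynomial time if $\Gamma$ is contained in $\D$, $\Sub$ or $\Lin$, and it is NP-hard otherwise. The hardness statement holds for every arity.

The main tool is a structural theorem, also valid for every arity. It carries the idea of \cite{DP} over to all of $\D$. The role of parity intervals is played by the following notion.

\begin{definition}
A \emph{splitting} of $f$ is a partition of $\dom f$ into \emph{pieces} such that any two adjacent points at Hamming distance two lie in the same piece.
\end{definition}

For example, the partition of $\dom f$ by parity is always a splitting. We prove that if all $f_v$ belong to $\D$, then every solution that is not optimal can be improved while at most two vertices change their pieces. The earlier proofs decompose the symmetric difference of two solutions into alternating paths that can be applied independently. Asymmetric constraints do not allow such a decomposition, so we use an induction on the edges of a polytope instead. The same induction shows that $\D$ is closed under gadget constructions.

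The theorem yields a strongly polynomial algorithm whenever the pieces have matching gadgets. This covers all ternary members of $\D$ and all degree sets without long gaps. It also covers, in any arity, all relations that consist of one parity class and an arbitrary set of further points. These types may be mixed in one instance. We do not obtain an algorithm for the whole of $\D$. Section~\ref{sec:class} ends with a relation of arity four to which our method does not apply.

{\bf Related work} Without a bound on the number of occurrences, Boolean valued CSPs were classified by Cohen, Cooper, Jeavons and Krokhin \cite{CCJK}. The classes $\Sub$ and $\Lin$ come from their theorem, which we use. Our hardness proof applies Feder's simulation of fanout to the cells of the cost functions. Approximate counting with two occurrences per variable and variable weights was studied by McQuillan \cite{McQ}, and $\Delta$-matroids mark a boundary there as well. Our algorithm keeps an exact optimum while the instance changes one step at a time, a strategy also used in \cite{SZ}.

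{\bf Organization} Section~\ref{sec:uniform} reduces instances with prescribed pieces to weighted matching. Section~\ref{sec:structure} contains the structural results, which follow from one lemma proved in the Appendix. The algorithm is given in Section~\ref{sec:alg} and the classification in Section~\ref{sec:class}.

\section{Uniform instances}
\label{sec:uniform}

We will need to relax the requirement that the two halves of an edge agree. A \emph{labeling} $x$ assigns $0$ or $1$ to every half-edge, and $x_v$ is its restriction to $\delta(v)$. Put the weight of each edge on one of its half-edges and weight $0$ on the other, and let
\[
F(x)=\sum_{v\in V}f_v(x_v)+\sum_{a}w_ax_a ,
\]
where $a$ ranges over all half-edges. For $A\subseteq E$, let $F_A(x)=F(x)$ if the two halves of every edge of $A$ have equal labels, and let $F_A(x)=\infty$ otherwise. The halves of the edges outside $A$ are called \emph{open}. Our problem is to minimize $F_E$, and a \emph{solution} is a point of $\dom F_E$.

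Fix a splitting of every $f_v$. A \emph{type} selects one piece at each vertex, so every $x\in\dom F$ has a type. A \emph{uniform instance} asks for a minimizer of $F_A$ among the labelings of a given type.

\begin{definition}
A \emph{matching gadget} for a piece $K$ of $f$ consists of a constant $c$ and an edge-weighted graph $H$ with a distinct terminal $t_a$ for each coordinate $a$. We require that $H-\{t_a:x_a=1\}$ has a perfect matching exactly when $x\in K$, and that in this case the minimum weight of a perfect matching is $f(x)-c$.
\end{definition}

\begin{theorem}
\label{thm:uniform}
A uniform instance whose pieces are given by matching gadgets can be solved by one computation of a minimum weight perfect matching.
\end{theorem}

\begin{proof}
Take the disjoint union of the gadgets. For each edge of $A$ with halves $a$ and $b$, join $t_a$ and $t_b$ by an edge of weight $w_a+w_b$. For each open half-edge $a$, add a new vertex $t'_a$ and join it to $t_a$ by an edge of weight $w_a$. If the total number of vertices is now odd, add one more new vertex. Finally, join all new vertices to each other by edges of weight $0$.

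Given a perfect matching, put $x_a=1$ when $t_a$ is matched outside its gadget. Then $x$ has the prescribed type and its labels agree on the edges of $A$. Conversely, every such $x$ arises in this way, because the unused new vertices are even in number and form a clique. The cheapest perfect matching that yields $x$ has weight $F(x)$ minus the sum of the constants of the gadgets.
\end{proof}

\begin{lemma}
\label{lem:gadgets}
Each of the following functions belongs to $\D$ and has a splitting whose pieces have matching gadgets:
\begin{enumerate}
\item any member of $\D$ of arity at most three;
\item any relation that contains all points of one parity;
\item any relation $\{x:|x|\in B\}$, where $B$ has no gap longer than one.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a construction used in the first two cases. Let $z$ be a point and let $H_0$ be a weighted graph with one vertex $s_a$ for each coordinate $a$. If $z_a=1$, put $t_a=s_a$. If $z_a=0$, let $t_a$ be a new vertex joined only to $s_a$, by an edge of weight $0$. Call the resulting graph $H$. The perfect matchings of $H-\{t_a:x_a=1\}$ correspond, with the same weights, to the perfect matchings of the subgraph of $H_0$ induced by $\{s_a:x_a\ne z_a\}$.

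In case 1 we split the domain by parity. Let $z$ be a point of a piece $K$. Every other point of $K$ differs from $z$ in exactly two coordinates. For each such point $y$, differing from $z$ in $a$ and $b$, put an edge $s_as_b$ of weight $f(y)-f(z)$ into $H_0$. Together with $c=f(z)$ this is a gadget for $K$.

For the relations we use a simple remark. Suppose that $x$ and $y$ are at distance two and that both points $u,u'$ between them are in the relation. Then $x$ and $y$ are not adjacent, because $x+y=u+u'$.

In case 2 let $K$ be a parity class contained in the relation. Recall the exchange axiom: if $x$ and $y$ are in the relation and differ in $a$, then flipping $a$ in $x$, possibly together with one more coordinate in which they differ, must give a point of the relation. If flipping $a$ alone fails, then $x\in K$ and $y$ differs from $x$ in another coordinate. Flipping both gives a point of $K$, so the relation is a $\Delta$-matroid. By the remark, $K$ and the remaining single points form a splitting. For $K$ we take any $z\in K$ and the complete graph with zero weights as $H_0$. For a single point $z$ we take $H_0$ without edges.

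The relations of case 3 are known to be $\Delta$-matroids (see \cite{SZ}). By the remark, the maximal subsets $\{l,l+2,\dots,u\}$ of $B$ that skip no element of $B$ define a splitting. For arity $k$ the standard gadget has $k-l$ inner vertices, each joined to all terminals, and $u-l$ of them form a clique. After the remaining terminals are matched, $|x|-l$ inner vertices are left. They can be matched exactly when $|x|-l\in\{0,2,\dots,u-l\}$.
\end{proof}

\section{Structure of optimal labelings}
\label{sec:structure}

Throughout this section every $f_v$ belongs to $\D$ and has a fixed splitting. Nothing is assumed about arities or gadgets.

We first collect some standard facts about polytopes. Note that every point of a set $C\subseteq\{0,1\}^U$ is a vertex of $\conv C$.

\begin{observation}
\label{obs:cell}
Let $C$ be a cell of a function $g$.
\begin{enumerate}
\item The two ends of any edge of the polytope $\conv C$ are adjacent for $g$.
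\item The graph of $\conv C$ is connected.
\item If a coordinate $b$ is not constant on $C$, then every $x\in C$ has a neighbour $y$ in this graph with $y_b\ne x_b$.
\end{enumerate}
\end{observation}

For the first item, suppose that $C$ minimizes $g+p$ and that the edge minimizes a linear function $q$ on $\conv C$. Then its two ends are the only minimizers of $g+p+\varepsilon q$ for small $\varepsilon>0$. The other two items hold because a vertex that is not optimal for a linear function has a better neighbour.

We will also \emph{pin} a coordinate to a value, by adding a linear term that charges a large amount for the other value. Since $\dom g$ is finite, this restricts the minimization to the points with the pinned value, provided that $\dom g$ contains such a point.

Let us now measure how far apart two labelings are.

\begin{definition}
For $x,y\in\dom F$ and $A\subseteq E$, let $d_A(x,y)$ be the number of open half-edges on which $x$ and $y$ differ, plus the number of vertices $v$ for which $x_v$ and $y_v$ lie in different pieces. We say that $y$ is of \emph{neighbouring type} to $x$ if their pieces differ at no more than two vertices.
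\end{definition}

The function $d_A$ satisfies the triangle inequality. It does not count changes on the edges of $A$, however many there are. In an ordinary matching problem it would count the two ends of an alternating path.

Changes of pieces cannot be avoided. Let a vertex allow the degrees $0$, $2$ and $3$, and join it to three leaves. Suppose that each leaf is forced to use its edge. The only solution lies in the piece $\{111\}$, and it cannot be found while the vertex stays in the piece $\{000,110,101,011\}$. The key lemma says that few such changes are ever needed at one time.

\begin{lemma}
\label{lem:key}
For every $A\subseteq E$, if $x$ and $y$ are adjacent for $F_A$, then $d_A(x,y)\le2$.
\end{lemma}

The proof is in the Appendix. We turn to the consequences. For degree sets, the existence of an improvement in the next theorem is the main structural result of \cite{DP}, and a bound on the gain was given in \cite{Kob}.

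\begin{theorem}
\label{thm:local}
Let $x^*$ be an optimal solution and let $x$ be a solution that is not optimal. Then there is a solution $y$ of neighbouring type to $x$ with
\[
F(x)-F(y)\ \ge\ \frac1m\bigl(F(x)-F(x^*)\bigr).
\]
\end{theorem}

\begin{proof}
Let $h(z)$ be half of the Hamming distance between $z$ and $x$. This is an affine function of $z$. For a solution $z$ it counts the edges on which $z$ and $x$ differ. Let $\lambda$ be the maximum of $(F(x)-F(z))/h(z)$ over all solutions $z\ne x$. Taking $z=x^*$ gives $\lambda\ge(F(x)-F(x^*))/m>0$.

The minimizers of $F_E+\lambda h$ form a cell of $F_E$ that contains $x$ and at least one other point. By Observation~\ref{obs:cell} this cell contains a point $y$ adjacent to $x$. We have $F(x)-F(y)=\lambda h(y)\ge\lambda$. Lemma~\ref{lem:key} gives $d_E(x,y)\le2$, so $y$ is of neighbouring type to $x$.
\end{proof}

The second consequence extends the composition theorem for $\Delta$-matroids \cite{BC} to functions with values. It shows that no weighted gadget over $\D$ can simulate a third occurrence of a variable.

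\begin{theorem}
\label{thm:closure}
Let $A\subseteq E$ satisfy $\dom F_A\neq\emptyset$, and let $T$ be a set of open half-edges. Then the function $g(\xi)=\min\{F_A(x):x|_T=\xi\}$ belongs to $\D$.
\end{theorem}

\begin{proof}
Let $\xi$ and $\eta$ be the only minimizers of $g+p$, and extend $p$ by zeros to all half-edges. The minimizers of $F_A+p$ form a cell whose projection on $T$ is $\{\xi,\eta\}$. The graph of this cell is connected, so it has an edge $xy$ with $x|_T=\xi$ and $y|_T=\eta$. By Lemma~\ref{lem:key}, $x$ and $y$ differ on at most two open half-edges. Hence $\xi$ and $\eta$ differ in at most two coordinates.
\end{proof}

\section{Algorithm for computing an optimal solution}
\label{sec:alg}

Theorem~\ref{thm:local} suggests a local search, but that would need an initial solution and its running time would depend on the weights. Instead we begin with $A=\emptyset$, where the vertices are independent of one another, and add the edges to $A$ one by one. In each step an open half-edge uses one of the two units allowed by Lemma~\ref{lem:key}, so at most one vertex has to change its piece.

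\begin{lemma}
\label{lem:step}
Let $x$ minimize $F_A$ and let $e\notin A$. If $\dom F_{A\cup\{e\}}\ne\emptyset$, then $F_{A\cup\{e\}}$ has a minimizer whose type differs from the type of $x$ at no more than one vertex.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the halves of $e$. If $x_a=x_b$, then $x$ itself is such a minimizer. Otherwise take any minimizer of $F_{A\cup\{e\}}$ and let $c$ be its label on both $a$ and $b$. Name the halves so that $x_a=c$ and $x_b=1-c$.

Consider $F_A$ with $a$ pinned to $c$. Add a multiple of the coordinate $b$ so that the minimum over the points with label $c$ on $b$ equals the minimum over the points with label $1-c$ on $b$. The resulting cell contains $x$, and its points with label $c$ on $b$ are minimizers of $F_{A\cup\{e\}}$. By Observation~\ref{obs:cell}, one of these points $y$ is adjacent to $x$ for $F_A$. Lemma~\ref{lem:key} gives $d_A(x,y)\le 2$. The open half-edge $b$ contributes $1$ to this number, so the pieces of $x$ and $y$ differ at no more than one vertex.
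\end{proof}

\noindent\fbox{\begin{minipage}{0.96\textwidth}
\vspace{0.3cm}
{\bf\em\hspace{0.5cm} Algorithm 1. Minimum Cost Edge Set}
\begin{enumerate}
\item Set $A\leftarrow\emptyset$. Find a minimizer $x$ of $F_\emptyset$ by optimizing over each piece of each vertex separately.
\item {\bf for} each edge $e\in E$ {\bf do:}
\begin{enumerate}
\item Set $A\leftarrow A\cup\{e\}$.
\item For each vertex $v$ and each piece $K$ of $f_v$, minimize $F_A$ over the type that selects $K$ at $v$ and agrees with the type of $x$ elsewhere.
\item If all these uniform instances are infeasible, report that there is no solution and stop. Otherwise let $x$ be the best labeling found.
\end{enumerate}
\item Output $x$.
\end{enumerate}
\vspace{0.1cm}
\end{minipage}}

\begin{theorem}
\label{thm:alg}
Suppose that every $f_v$ belongs to $\D$ and is given by matching gadgets for the pieces of a splitting. Let $P$ be the total number of pieces. Algorithm~1 finds an optimal solution, or decides that there is none, using at most $(m+1)P$ computations of a minimum weight perfect matching. If all degrees are at most three, it uses $O(n^5)$ arithmetic operations.
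\end{theorem}

\begin{proof}
By Lemma~\ref{lem:step} and induction, $x$ minimizes $F_A$ after every iteration. The same lemma shows that the algorithm stops early only if $\dom F_A$ is empty, and then $\dom F_E$ is empty as well. The type of $x$ is known, because it is the type of the instance that produced $x$. Step~1 and each iteration need $P$ applications of Theorem~\ref{thm:uniform}.

If all degrees are at most three, then $m=O(n)$ and the gadgets of Lemma~\ref{lem:gadgets} give $P\le2n$. Each matching instance has $O(n)$ vertices, so it can be solved with $O(n^3)$ operations (see \cite{Sch}).
\end{proof}

The gadgets are used only to solve the uniform instances. The algorithm therefore remains correct with any other method of solving them.

\section{Classification of cost functions}
\label{sec:class}

In this section we show that the three classes from the introduction are the only candidates for tractability. We rely on the following known result.

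\begin{fact}[\cite{CCJK}]
\label{fact:ccjk}
Allow variables to occur any number of times, and allow a linear objective with coefficients of either sign.
\begin{enumerate}
\item The valued CSP over a finite subset of $\Sub$, or of $\Lin$, is solvable in polynomial time.
\item Let $\mathcal R$ be a finite set of Boolean relations. Minimizing a linear function subject to constraints from $\mathcal R$ is NP-hard unless all relations of $\mathcal R$ are closed under $\wedge$ and $\vee$, or all are closed under $\maj$ and $x\oplus y\oplus z$.
\end{enumerate}
\end{fact}

The second item is the dichotomy of \cite{CCJK} applied to $\mathcal R$ together with the unary costs $x$ and $1-x$. These two costs exclude six of the eight tractable cases of that theorem.

There is one obstacle to using this fact. A function outside $\D$ may simulate fanout only softly, with a fixed finite penalty for cheating. We cannot increase the penalty by repeating the constraint, since this would need more occurrences of its variables. We therefore carry out the whole reduction with cells. For this we need to know that the cells of a function decide its membership in $\Sub$ and $\Lin$.

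\begin{lemma}
\label{lem:cells}
If all cells of $f$ are closed under $\wedge$ and $\vee$, then $f\in\Sub$. If all cells of $f$ are closed under $\maj$ and $x\oplus y\oplus z$, then $f\in\Lin$.
\end{lemma}

\begin{proof}
Let $x^1,\dots,x^r\in\dom f$ have mean $\mu$. Minimize the expected value of $f$ over all probability distributions on $\dom f$ with mean $\mu$. By linear programming duality, an optimal distribution is supported on the set $C$ of minimizers of some $f+p$. Thus $\mu\in\conv C$ for a cell $C$. If $y^1,\dots,y^r\in C$ also have mean $\mu$, then the linear terms cancel and we get
\begin{equation}
\label{eq:mean}
\sum_i f(y^i)\le\sum_i f(x^i).
\end{equation}

For the first claim take $r=2$ and the points $x,y$. Among the distributions on $C$ with mean $\mu$, choose one that maximizes the expectation of the squared number of ones. Moving mass from two incomparable points to their meet and join would keep the mean and increase this expectation. So the support is a chain. Its least element has ones exactly where $\mu_i=1$, and its greatest element has ones exactly where $\mu_i>0$. These elements are $x\wedge y$ and $x\vee y$, and \eqref{eq:mean} is the submodular inequality.

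For the second claim take $r=3$ and the points $x,y,z$. A relation closed under $\maj$ is determined by its projections on at most two coordinates. These projections are closed under $x\oplus y\oplus z$, so they are affine. Hence $C$ is the set of $0/1$ solutions of a system of equations of the forms $u_i=0$, $u_i=1$, $u_i=u_j$ and $u_i+u_j=1$. The mean $\mu$ satisfies this system. The point $\maj(x,y,z)$ is obtained by rounding each coordinate of $\mu$ to the nearest integer, and no coordinate equals $\frac12$, so it satisfies the system too. So does the affine combination $3\mu-2\maj(x,y,z)$, which equals $x\oplus y\oplus z$. Both points therefore lie in $C$, and \eqref{eq:mean} is the inequality that defines $\Lin$.
\end{proof}

\begin{theorem}
\label{thm:hard}
Let $\Gamma$ be a finite set of cost functions of any arities. If $\Gamma$ is contained in none of $\D$, $\Sub$ and $\Lin$, then $\Edge(\Gamma)$ is NP-hard.
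\end{theorem}

\begin{proof}
Let $\mathcal R$ be the finite set of all cells of the functions in $\Gamma$. By Lemma~\ref{lem:cells} and Fact~\ref{fact:ccjk}, it is NP-hard to minimize a linear function subject to constraints from $\mathcal R$. We reduce this problem to $\Edge(\mathcal R)$, and then $\Edge(\mathcal R)$ to $\Edge(\Gamma)$.

Since $\Gamma\not\subseteq\D$, the set $\mathcal R$ contains a relation $\{x,y\}$ whose two points differ in at least three coordinates. Keep three such coordinates, and connect all the others to leaves with zero cost. Two of the three kept coordinates have the same value in $x$, and hence also in $y$. Take two copies of this construction and join their third coordinates by an edge. This edge forces both copies to choose the same point. The four remaining edges must therefore be equal, and both common values are possible. Chaining such equalities, and connecting unused edges to leaves, gives an equality of any arity. Now replace each variable by an equality that has one edge for each occurrence of the variable and one further edge, ending in a leaf, which carries its weight. This is the first reduction.

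For each $R\in\mathcal R$ fix $f_R\in\Gamma$ and a rational vector $p_R$ such that $R$ is the set of minimizers of $f_R+p_R$. Let $c_R$ be the minimum value. Choose a rational $\gamma>0$ such that $f_R+p_R\ge c_R+\gamma$ outside $R$, for every $R$. Consider an instance of $\Edge(\mathcal R)$ with weights $w$, and put $W=\sum_e|w(e)|$ and $\varepsilon=\gamma/(2W+1)$. Multiply the weights by $\varepsilon$. Then replace each relation $R$ by $f_R$, adding the entries of $p_R$ to the weights of the corresponding edges. Let $c$ be the sum of the numbers $c_R$ over the replaced vertices.

An edge set $M$ that satisfies all the relations now costs $c+\varepsilon w(M)$, which is at most $c+\varepsilon W$. Any other edge set costs at least $c+\gamma-\varepsilon W$, which is larger than $c+\varepsilon W$. The optimum of the new instance thus tells us whether the old instance is feasible and, if so, what its optimum is.
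\end{proof}

\begin{theorem}
\label{thm:dich}
Let $\Gamma$ be a finite set of cost functions of arity at most three. If $\Gamma$ is contained in $\D$, in $\Sub$ or in $\Lin$, then $\Edge(\Gamma)$ is solvable in polynomial time. Otherwise it is NP-hard.
\end{theorem}

\begin{proof}
The case $\Gamma\subseteq\D$ follows from Lemma~\ref{lem:gadgets} and Theorem~\ref{thm:alg}, since the zero function of arity one also belongs to $\D$. The cases $\Gamma\subseteq\Sub$ and $\Gamma\subseteq\Lin$ follow from Fact~\ref{fact:ccjk}. The remaining case is Theorem~\ref{thm:hard}.
\end{proof}

The criterion is easy to test. Every function of arity at most two is in $\D$. For a ternary function consider six numbers: the values $2f(z)+2f(\bar z)$ for the four pairs of complementary points $z,\bar z$, and the sums of $f$ over the two parity classes. It is shown in \cite{CCLV} that $f\in\D$ if and only if the minimum of these numbers is attained twice, or is attained by one of the last two. As an example, we see that the condition under which simplex matching was solved in \cite{AK} cannot be weakened for even a single cost function.

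\begin{corollary}
Let $f(000)=0$, let $f$ be infinite on the points with a single $1$, and let it be finite elsewhere. Then $\Edge(\{f\})$ is solvable in polynomial time if $f(110)+f(101)+f(011)\le2f(111)$, and it is NP-hard otherwise.
\end{corollary}

\begin{proof}
By the test above, the inequality is equivalent to $f\in\D$. We have $f\notin\Sub$ because $110\wedge101=100$, and $f\notin\Lin$ because $000\oplus110\oplus111=001$.
\end{proof}

For larger arities, Theorem~\ref{thm:hard} and Fact~\ref{fact:ccjk} leave only the case $\Gamma\subseteq\D$, and Theorem~\ref{thm:alg} solves a part of it. The following example shows where our algorithm stops. Writing points as subsets of $\{a,b,c,e\}$, let
\[
R=\{\emptyset,\ ab,\ ac,\ bc,\ e,\ abe,\ ace,\ bce,\ abce\}.
\]
A direct check of the exchange axiom shows that $R$ is a $\Delta$-matroid. Pinning $c$ and $e$ to $0$ shows that $\emptyset$ and $ab$ are adjacent. Pinning $a$ and $b$ to $1$ leaves the triangle $ab$, $abe$, $abce$, so $ab$ and $abce$ are adjacent. Every splitting therefore puts $\emptyset$ and $abce$ into one piece. Suppose that this piece had a matching gadget, and take perfect matchings for these two points. Their symmetric difference contains an alternating path from $t_e$ to another terminal. Exchanging along it shows that $ae$, $be$ or $ce$ belongs to the piece, but none of them is in $R$. Theorems~\ref{thm:local} and~\ref{thm:closure} still apply to $R$, but a polynomial algorithm for all of $\D$ would need a way to handle such pieces.

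\appendix

\section{Adjacent labelings have at most two ends}

In this section we prove Lemma~\ref{lem:key}. The idea is to cut an edge on which two adjacent labelings differ. This exposes a third labeling adjacent to both of them, and each of the two shorter steps spends one of its ends on the cut.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on $|A|$. Let $x$ and $y$ be the only minimizers of $F_A+p$.

Suppose first that $A=\emptyset$. Then $F_A+p$ is a sum of functions on disjoint sets of coordinates, one for each vertex. Its set of minimizers is thus a product of cells of the functions $f_v$. This product has two elements, so $x$ and $y$ differ at a single vertex $v$, and $x_v$ and $y_v$ are adjacent for $f_v$. Since $f_v\in\D$, they differ in one or two coordinates. In the first case $d_\emptyset(x,y)\le1+1$. In the second case they lie in the same piece by the definition of a splitting, and $d_\emptyset(x,y)=2$.

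Now let $A=A'\cup\{e\}$, where $e\notin A'$ has halves $a$ and $b$. For $i,j\in\{0,1\}$, let $X_{ij}$ be the set of points of $\dom F_{A'}$ with label $i$ on $a$ and label $j$ on $b$. Then $\dom F_A=X_{00}\cup X_{11}$, and the functions $F_A$ and $F_{A'}$ agree on this set. Note that $d_A$ is obtained from $d_{A'}$ by ignoring $a$ and $b$. In particular $d_A\le d_{A'}$.

\medskip\noindent{\bf Case 1: $x$ and $y$ lie in the same set $X_{ii}$.} Pin both $a$ and $b$ to $i$ in $F_{A'}+p$. The only minimizers are then $x$ and $y$, so they are adjacent for $F_{A'}$. By induction, $d_A(x,y)\le d_{A'}(x,y)\le2$.

\medskip\noindent{\bf Case 2: $X_{01}$ and $X_{10}$ are both empty.} Then $F_{A'}=F_A$, so $x$ and $y$ are adjacent for $F_{A'}$. We conclude as in Case 1.

\medskip\noindent{\bf Case 3: neither of the previous cases holds.} Exchanging $x$ with $y$ if necessary, we have $x\in X_{00}$ and $y\in X_{11}$. Exchanging $a$ with $b$ if necessary, we have $X_{01}\ne\emptyset$.

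The function $F_{A'}+p$ has the unique minimizer $x$ on $X_{00}$ and the unique minimizer $y$ on $X_{11}$. Both properties survive a small perturbation of $p$. Choose a perturbation $p'$ for which $F_{A'}+p'$ also has a unique minimizer $z$ on $X_{01}$.

In $F_{A'}+p'$, pin $a$ to $0$, so that only $X_{00}$ and $X_{01}$ remain. Add a multiple of the coordinate $b$ so that $x$ and $z$ get equal values. The added terms are constant on each of the two sets, so $x$ and $z$ are now the only minimizers. They are therefore adjacent for $F_{A'}$, and $d_{A'}(x,z)\le2$ by induction. Since $x_b\ne z_b$, we obtain $d_A(x,z)\le1$.

Starting again from $F_{A'}+p'$, pin $b$ to $1$, so that only $X_{01}$ and $X_{11}$ remain. Add a multiple of the coordinate $a$ so that $z$ and $y$ get equal values. As before, $z$ and $y$ are adjacent for $F_{A'}$, and $d_{A'}(z,y)\le2$. Since $z_a\ne y_a$, we obtain $d_A(z,y)\le1$.

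The triangle inequality now gives $d_A(x,y)\le d_A(x,z)+d_A(z,y)\le2$.
\end{proof}

\end{document}
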